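\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\chom}{\mathcal H\mathit{om}}
\newcommand{\rH}{\widetilde H}

\begin{document}

\title{On the perversity of the Lagrangian de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note settles, in the negative, the question whether the Lagrangian
de Rham complex of a Cohen--Macaulay Lagrangian singularity is perverse.
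We determine the exact range of dimensions and of degrees in which the
expected vanishing holds, and we compute the obstruction completely for two
classes of singularities.

Let $M$ be a complex symplectic manifold of dimension $2n$ and let
$L\subset M$ be a reduced Lagrangian subvariety with ideal sheaf $\cI$.
Sevenheck and van Straten \cite{SvS1} attach to $L$ a complex
$\cC^\bullet_L$ with terms
\[
\cC^p_L=\chom_{\cO_L}\bigl(\textstyle\bigwedge^p(\cI/\cI^2),\cO_L\bigr).
\]
On the smooth part of $L$ it is the de Rham complex. At a singular point
its first cohomology is the space of infinitesimal Lagrangian deformations
of the germ. Let $S_k\subset L$ be the set of points where the embedding
dimension of $L$ is $2n-k$. The role that holonomicity plays for systems of
differential equations is played here by the condition
\begin{equation}\tag{P}
\dim S_k\le k\quad\text{for all $k$.}
\end{equation}
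The following two facts are proved in \cite{SvS1} and \cite{SvS2},
respectively:
\begin{equation}\label{constr}
\parbox{62ex}{If $L$ satisfies (P), then $\cC^\bullet_L$ has constructible
cohomology.}
\end{equation}
\begin{equation}\label{ci}
\parbox{62ex}{If $L$ satisfies (P) and is a local complete intersection,
then $\cC^\bullet_L[n]$ is a perverse sheaf.}
\end{equation}
In concrete terms, perversity requires that at every point $x\in L$ the
local hypercohomology satisfy
\begin{equation}\label{cosupp}
H^i_x(\cC^\bullet_L)=0\qquad\text{for $i<n$.}
\end{equation}
Vanishing of this kind allows one to recover deformations from the
punctured germ, and it underlies the rigidity theorem of \cite{SvS2}.

The complete intersection hypothesis is restrictive. It is shown in
\cite{SvS2} that in dimension greater than two such singularities are never
regular in codimension one. On the other hand, some hypothesis on the depth
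is needed: two Lagrangian planes meeting at a point violate \eqref{cosupp},
because the link is disconnected. The natural class to consider is that of
Cohen--Macaulay varieties. To our knowledge it has remained open whether
\eqref{ci} extends to this class; see \cite{vS} for a survey of the subject
and its problems. The answer is as follows.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] If $L$ is Cohen--Macaulay and satisfies {\rm(P)}, then
\eqref{cosupp} holds in degrees $i\le2$, and $\cC^\bullet_L[n]$ is perverse
outside a closed analytic subset of codimension at least four. In
particular it is perverse if $n\le3$.
\item[(ii)] For all $n$ and $i$ with $3\le i<n$ there is a Cohen--Macaulay
union $L$ of Lagrangian linear subspaces of $\C^{2n}$, satisfying {\rm(P)},
such that $H^i_0(\cC^\bullet_L)\ne0$. The constant sheaf $\C_L[n]$ of this
variety is perverse.
\item[(iii)] For every $n\ge4$ there is a normal Cohen--Macaulay Lagrangian
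cone $L\subset\C^{2n}$ with an isolated singularity, hence satisfying
{\rm(P)}, such that $H^3_0(\cC^\bullet_L)\neq0$. For $n=4$ it is
Gorenstein.
\end{enumerate}
\end{thm}

Part (i) follows from the depth argument of \cite{SvS2}, and we include it
to show that the other two parts are optimal. Parts (ii) and (iii) come from
two different obstructions. For unions of coordinate subspaces we express
the groups $H^i_0(\cC^\bullet_L)$ through relative simplicial cohomology
(Theorem~\ref{formula}). This is an analogue of Hochster's formula for the
local cohomology of Stanley--Reisner rings, see \cite{St}. For isolated
singularities we show that the cohomology of the link is an obstruction, and
that for cones it is the only one (Theorem~\ref{isolated}). We also show
that in the Cohen--Macaulay case the infinitesimal deformations are still
computed by a perverse sheaf (Proposition~\ref{replace}).

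\section{The set up}

Let us recall the construction of $\cC^\bullet_L$. We work in the analytic
category, and the cohomology of spaces has complex coefficients. A
Lagrangian subvariety is a reduced analytic subset of pure dimension $n$ on
whose smooth part $L_\reg$ the symplectic form vanishes. We then have
$\{\cI,\cI\}\subset\cI$, and the differential of $\cC^\bullet_L$ is
\begin{align*}
(\delta\varphi)(f_0,\dots,f_p)
&=\sum_a(-1)^a\{f_a,\varphi(\dots,\widehat{f_a},\dots)\}\\
&\quad+\sum_{a<b}(-1)^{a+b}
\varphi(\{f_a,f_b\},\dots,\widehat{f_a},\dots,\widehat{f_b},\dots).
\end{align*}

We write $X_f=\{f,\cdot\}$ for the Hamiltonian vector field of $f$. For
$f\in\cI$ it is tangent to $L$, and $X_{gf}=gX_f$ along $L$. On $L_\reg$
the map $f\mapsto X_f$ identifies $\cI/\cI^2$ with the tangent sheaf and
$\cC^\bullet_L$ with the de Rham complex. Since $L$ is reduced, a section of
$\cC^p_L$ is determined by its restriction to $L_\reg$. This gives the
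description that we use throughout:
\begin{equation}\label{forms}
\parbox{62ex}{A section of $\cC^p_L$ is a holomorphic $p$-form $\alpha$ on
the smooth part such that $\alpha(X_{f_1},\dots,X_{f_p})$ extends to a
section of $\cO_L$ for all local sections $f_1,\dots,f_p$ of $\cI$.}
\end{equation}
In these terms $\delta$ is the exterior derivative. The complex
$\cC^\bullet_L$ is closed under exterior products and under contraction
with $X_f$ for $f\in\cI$.

We need the following splitting theorem.

\begin{thm}\label{split}
Suppose that the embedding dimension of $L$ at $x$ is less than $2n$. Then,
in suitable symplectic coordinates at $x$,
\[
L=(\C\times\{0\})\times L'\subset\C^2\times\C^{2n-2}
\]
with $L'$ Lagrangian. For any such product, with projection
$\pi\colon L\to L'$, the natural map
$\pi^{-1}\cC^\bullet_{L'}\to\cC^\bullet_L$ is a quasi-isomorphism.
\end{thm}

For a proof see \cite{SvS1}, where it is the main step towards
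\eqref{constr}.

We also use the classical averaging argument, in the following form. Let a
compact torus $T$ act linearly on $\C^{2n}$, preserving $L$, an open subset
$U\subset L$ and the complex $\cC^\bullet_L$. Let $\xi_1,\dots,\xi_r$ be the
holomorphic vector fields which generate the complexified action.
\begin{equation}\label{average}
\parbox{62ex}{If contraction with each $\xi_j$ preserves $\cC^\bullet_L$,
then the inclusion
$\Gamma(U,\cC^\bullet_L)^T\subset\Gamma(U,\cC^\bullet_L)$ is a
quasi-isomorphism.}
\end{equation}
Indeed, let $g_s$ be a circle factor of $T$, with generator $\xi$. By
Cartan's formula,
\[
g_t^*-\mathrm{id}=d\,k_t+k_t\,d,\qquad
k_t=\sqrt{-1}\int_0^tg_s^*\,\iota_\xi\,ds .
\]
The integral is taken in the Fr\'echet space of sections of a coherent
sheaf. Averaging over $t$, and then over the other circle factors, we see
that the projection onto the invariants is homotopic to the identity.

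\section{The reduction}

In this section we reduce perversity to a statement about transversal
slices and prove part (i) of Theorem~\ref{main}. We assume that $L$
satisfies (P).

Let us call a finite partition of $L$ into constructible submanifolds $S$
\emph{adapted} if near each point of each $S$ there is a symplectic product
decomposition
\[
L=\C^k\times L',\qquad S=\C^k\times\{0\}.
\]
We call the Lagrangian germ $(L',0)\subset\C^{2(n-k)}$ the \emph{slice} at
this point. It is Cohen--Macaulay if $L$ is.

The partition by the sets $S_k$ is adapted. Indeed, at a point of $S_k$ we
can apply Theorem~\ref{split} $k$ times and write $L=\C^k\times L'$. Then
$S_k=\C^k\times S_0(L')$ near this point, and (P) forces $0$ to be an
isolated point of $S_0(L')$.

\begin{prop}\label{slices}
Fix an adapted partition. Then $\cC^\bullet_L[n]$ always satisfies the
support condition for perversity. It is perverse if and only if every slice
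$L'$ satisfies
\[
H^i_0(\cC^\bullet_{L'})=0\qquad\text{for $i<\dim L'$.}
\]
\end{prop}

\begin{proof}
The complex is constructible by \eqref{constr}. Along a piece $S$ of
dimension $k$, the support and cosupport conditions of \cite{BBD} read
\[
\cH^i(\cC^\bullet_L)|_S=0\ \text{ for $i>n-k$},\qquad
\cH^i_S(\cC^\bullet_L)|_S=0\ \text{ for $i<n-k$}.
\]
By Theorem~\ref{split} these sheaves are locally constant, with stalks
$\cH^i(\cC^\bullet_{L'})_0$ and $H^i_0(\cC^\bullet_{L'})$. The first
condition holds because $\cC^p_{L'}=0$ for $p>\dim L'$, by \eqref{forms}.
\end{proof}

\begin{prop}\label{depth}
If $L$ is Cohen--Macaulay, then $H^i_x(\cC^\bullet_L)=0$ for all $x\in L$
and all $i<\min(n,3)$.
\end{prop}

\begin{proof}
We have $H^q_x(\cO_L)=0$ for $q<n$. Dualizing a local presentation of
$\bigwedge^p(\cI/\cI^2)$ gives an exact sequence
$0\to\cC^p_L\to\cO_L^a\to\cO_L^b$. Hence $H^q_x(\cC^p_L)=0$ for
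$q<\min(n,2)$. It follows that in the spectral sequence
\[
E_1^{p,q}=H^q_x(\cC^p_L)\Longrightarrow H^{p+q}_x(\cC^\bullet_L)
\]
all terms with $p+q<\min(n,3)$ vanish.
\end{proof}

The union $Z$ of the $S_k$ with $k\le n-4$ is the locus where the embedding
dimension is at least $n+4$. It is a closed analytic subset of codimension
at least four, and outside $Z$ the slices have dimension at most three. The
two propositions therefore prove part (i) of Theorem~\ref{main}.

They also show that perversity can be restored without changing the
infinitesimal deformations. Let $\cP_L={}^p\cH^0(\cC^\bullet_L[n])$ be the
zeroth perverse cohomology sheaf. By the support condition there is a
canonical morphism $\cC^\bullet_L\to\cP_L[-n]$.

\begin{prop}\label{replace}
If $L$ is Cohen--Macaulay, this morphism is an isomorphism outside $Z$. On
all of $L$ it induces isomorphisms on $\cH^0$ and $\cH^1$, and an injection
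on $\cH^2$.
\end{prop}

\begin{proof}
Complete the morphism to a triangle $\cN\to\cC^\bullet_L\to\cP_L[-n]$. By
part (i) of the theorem, $\cN$ is supported on $Z$. Let $S=S_k\subset Z$ and
$i\le2$. Along $S$, the sheaf $\cH^i_S(\cC^\bullet_L)$ vanishes by
Proposition~\ref{depth} applied to the slice, and $\cH^{i-1}_S(\cP_L[-n])$
vanishes by perversity. Thus $\cH^i_S(\cN)$ vanishes along $S$.

Now $\cN$ is a successive extension of the complexes $Rj_*j^!\cN$, where $j$
runs through the inclusions of the $S_k\subset Z$. Therefore $\cN$ has no
cohomology in degrees $\le2$, and the claim follows.
\end{proof}

\section{The case of coordinate subspaces}

In this section we compute the local cohomology for unions of coordinate
Lagrangian subspaces and prove part (ii) of Theorem~\ref{main}.

We use coordinates $z_v$ on $\C^{2n}$, where $v\in\{\pm1,\dots,\pm n\}$, and
the symplectic form $\sum_{j=1}^n dz_j\wedge dz_{-j}$. A \emph{facet} is a
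set $\sigma$ which contains exactly one of $j$ and $-j$ for each $j$. It
defines the Lagrangian subspace
\[
\Lambda_\sigma=\{z\mid z_v=0\text{ for }v\notin\sigma\}.
\]
Let $\Delta$ be the simplicial complex generated by a non-empty set of
facets. It includes the empty face. We put
\[
L=L(\Delta)=\bigcup_{\sigma\in\Delta}\Lambda_\sigma ,
\]
the union being taken over the facets of $\Delta$.

For $F\in\Delta$ let $O_F$ be the torus of points whose non-zero coordinates
are exactly those in $F$. Near $O_F$ we have
$L=\C^{|F|}\times L(\lk F)$, where $\lk F$ is the link of $F$ in $\Delta$.
In particular the embedding dimension along $O_F$ is at most $2n-|F|$. Hence
$L$ satisfies (P), and the tori $O_F$ form an adapted partition.

A \emph{wall of type $j$} is a face obtained from a facet by removing its
element $\pm j$. It lies in one or two facets of $\Delta$, and we call it
\emph{free} if it lies in only one. For $J\subset\{1,\dots,n\}$ let
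$\partial_J\Delta$ be the set of faces contained in a free wall of some type
$j\in J$. If there is no such wall, then $\partial_J\Delta$ has no faces at
all, not even the empty one. We write $\rH^*(\Delta,\partial_J\Delta)$ for
the cohomology of the simplicial cochain complex spanned by the faces
$F\in\Delta\smallsetminus\partial_J\Delta$, with $F$ in degree $|F|-1$.

\begin{thm}\label{formula}
For $L=L(\Delta)$ and every $i$ we have
\[
H^i_0(\cC^\bullet_L)\ \cong\ \bigoplus_{J\subset\{1,\dots,n\}}
\rH^{\,i-|J|-1}(\Delta,\partial_J\Delta).
\]
\end{thm}

\begin{proof}
For $F\in\Delta$ let $L_F=\{z\in L\mid z_v\ne0\text{ for }v\in F\}$. This is
a Stein space. Its irreducible components correspond to the facets of
$\Delta$ containing $F$, and all of them contain $O_F$. The sets $L_{\{v\}}$
cover $L\smallsetminus\{0\}$, and $L_\emptyset=L$. By Cartan's Theorem B,
the groups $H^i_0(\cC^\bullet_L)$ are computed by the augmented \v Cech
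double complex
\begin{equation}\label{cech}
\bigoplus_{F\in\Delta}\Gamma(L_F,\cC^p_L),
\qquad\text{in total degree $|F|+p$.}
\end{equation}

The functions $h_j=z_jz_{-j}$ belong to $\cI$. Up to sign, their Hamiltonian
vector fields are
\[
\xi_j=z_j\frac{\partial}{\partial z_j}
-z_{-j}\frac{\partial}{\partial z_{-j}}.
\]
They generate a symplectic action of $(\C^*)^n$ which preserves each $L_F$.
By \eqref{average} we may replace \eqref{cech} by its subcomplex of
invariants under $T=(S^1)^n$.

Let $\theta_j$ be the closed meromorphic $1$-form which on $\Lambda_\sigma$
equals $dz_j/z_j$ if $j\in\sigma$, and $-dz_{-j}/z_{-j}$ if $-j\in\sigma$.
Thus $\theta_j(\xi_k)=\delta_{jk}$. Put
$\theta_J=\bigwedge_{j\in J}\theta_j$. We claim:
\begin{equation}\label{basis}
\parbox{62ex}{The forms $\theta_J$ with $|J|=p$ and
$F\notin\partial_J\Delta$ are a basis of $\Gamma(L_F,\cC^p_L)^T$.}
\end{equation}

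Let $\alpha$ be an invariant section. On the dense torus $O_\sigma$ of a
component of $L_F$ we have $\alpha=\sum_Jc_{J,\sigma}\theta_J$. The
coefficients are $T$-invariant holomorphic functions, hence constants. The
value of $\alpha$ on the vector fields $\xi_j$, $j\in J$, is $c_{J,\sigma}$.
By \eqref{forms} this value extends to a holomorphic function on $L_F$. All
components meet along $O_F$, so $c_{J,\sigma}=c_J$ does not depend on
$\sigma$.

Suppose now that $F$ lies in a free wall $\tau$ of type $j$, and let
$\sigma$ be the facet containing $\tau$. Then $O_\tau\subset L_F$, and near
$O_\tau$ the variety $L$ is smooth and equal to $\Lambda_\sigma$. Hence
$\alpha$ has no pole along $O_\tau$. Its residue there is
$\sum_{J\ni j}\pm c_J\theta_{J\smallsetminus\{j\}}$, so $c_J=0$ whenever
$j\in J$. This shows that $\alpha$ is a combination of the forms listed in
\eqref{basis}.

These forms are linearly independent, and it remains to show that they are
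sections. Since $\cC^\bullet_L$ is closed under products, it suffices to
show that $\theta_j$ is a section over $L_F$ when $F$ lies in no free wall
of type $j$.

If $j$ or $-j$ belongs to $F$, then $\theta_j$ is the restriction of a form
which is holomorphic on a neighborhood of $L_F$ in $\C^{2n}$, and
\eqref{forms} holds. Otherwise, every facet of $\Delta$ containing $F$ has
its wall of type $j$ containing $F$, and this wall is not free. So the set
of these facets is stable under the exchange of $j$ and $-j$. This means
that
\[
L_F=\{z_jz_{-j}=0\}\times L'
\]
for a Lagrangian $L'$ in the remaining variables. The ideal of $L_F$ is
generated by $h_j$ and by the functions $f$ of the remaining variables which
vanish on $L'$. We have $\theta_j(X_{h_j})=\pm1$ and $\theta_j(X_f)=0$, so
\eqref{forms} holds again. This proves \eqref{basis}.

The forms $\theta_J$ are closed, and the restriction maps send $\theta_J$ to
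$\theta_J$. Hence the invariant part of \eqref{cech} is a direct sum over
$J$. The summand indexed by $J$ has one generator in degree $|F|+|J|$ for
each $F\in\Delta\smallsetminus\partial_J\Delta$, and its differential is the
simplicial coboundary. The theorem follows.
\end{proof}

Combining this with Proposition~\ref{slices}, we obtain a complete criterion.

\begin{cor}
The complex $\cC^\bullet_{L(\Delta)}[n]$ is perverse if and only if
\[
\rH^k(\lk F,\partial_J\lk F)=0\qquad\text{for $k<n-|F|-|J|-1$},
\]
for every $F\in\Delta$ and every set $J$ of indices $j$ such that neither
$j$ nor $-j$ belongs to $F$.
\end{cor}

The conditions with $J=\emptyset$ are exactly Reisner's criterion \cite{Re}
for $L(\Delta)$ to be Cohen--Macaulay. We now show that they do not imply
the others.

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
Put $m=i-1$, so that $2\le m\le n-2$. Let $\Delta_0$ be generated by all
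facets containing $\{1,\dots,m\}$. For $1\le a\le m$ consider the facet
\[
\sigma_a=\{-a\}\cup\bigl(\{1,\dots,m\}\smallsetminus\{a\}\bigr)
\cup\{\epsilon_a(m+1),\dots,\epsilon_a(n-1)\}\cup\{n\},
\]
where $\epsilon_1=1$ and $\epsilon_a=-1$ for $a\ge2$. Let $\Delta_a$ be
generated by $\Delta_{a-1}$ and $\sigma_a$. Put $\Delta=\Delta_m$ and
$L=L(\Delta)$.

The variety $L(\Delta_0)$ is the product of $\C^m$ with $n-m$ nodal curves.
It is Cohen--Macaulay, and its constant sheaf shifted by $n$ is perverse.
The vertex $-a$ does not belong to $\Delta_{a-1}$, whereas the wall
$\sigma_a\smallsetminus\{-a\}$ belongs to $\Delta_0$. Hence
$\Lambda_{\sigma_a}$ meets $L(\Delta_{a-1})$ in a hyperplane $W_a$ of
$\Lambda_{\sigma_a}$. This holds scheme-theoretically, since all the ideals
involved are generated by square-free monomials. We obtain exact sequences
\[
0\to\cO_{L(\Delta_a)}\to\cO_{L(\Delta_{a-1})}\oplus\cO_{\Lambda_{\sigma_a}}
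\to\cO_{W_a}\to0,
\]
and the same sequences for the constant sheaves. By induction on $a$ they
show that $L$ is Cohen--Macaulay and that $\C_L[n]$ is perverse. Moreover
$\Delta$ is contractible, because $\Delta_0$ is a cone and $\Delta_a$
collapses onto $\Delta_{a-1}$.

The facets of $\Delta_0$ are paired by the exchange of $n$ and $-n$, while
$\sigma_a$ is the only facet containing $-a$. So the free walls of type $n$
are the $m$ simplices $\tau_a=\sigma_a\smallsetminus\{n\}$. These have no
common vertex: for $b\le m$ the vertex $b$ is missing from $\tau_b$ and the
vertex $-b$ lies only in $\tau_b$, while the remaining vertices of $\tau_1$
and $\tau_2$ have opposite signs. On the other hand, any subfamily which
omits some $\tau_b$ has the common vertex $b$. By the nerve theorem,
$\partial_{\{n\}}\Delta$ is homotopy equivalent to the boundary of an
$(m-1)$-simplex, that is, to $S^{m-2}$. Therefore
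\[
\rH^{m-1}(\Delta,\partial_{\{n\}}\Delta)\cong\rH^{m-2}(S^{m-2})=\C .
\]
By Theorem~\ref{formula} this is a direct summand of
$H^{m+1}_0(\cC^\bullet_L)=H^i_0(\cC^\bullet_L)$.
\end{proof}

The smallest of these examples is a union of six subspaces of $\C^8$. With
$x_j=z_j$ and $y_j=z_{-j}$, its ideal is
\[
(x_1y_1,\ x_2y_2,\ x_3y_3,\ x_4y_4,\ y_1y_2,\ y_1y_3,\ y_1y_4,\
y_2x_3,\ y_2y_4).
\]

\section{The case of isolated singularities}

In this section $L$ is Cohen--Macaulay of dimension $n\ge2$ and has an
isolated singularity at $x$. Condition (P) then holds automatically near
$x$, and $L$ is normal there by Serre's criterion. Holomorphic functions
extend across $x$, so by \eqref{forms} the sections of $\cC^p_L$ are all the
holomorphic $p$-forms on $L\smallsetminus\{x\}$. The cohomology of such
complexes of reflexive forms is studied in \cite{J}. Let $K$ be the link of
$(L,x)$.

\begin{thm}\label{isolated}
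For $2\le i<n$ there is an injection
\[
H^{i-1}(K)\hookrightarrow H^i_x(\cC^\bullet_L).
\]
If $L$ is a cone with vertex $x$, it is an isomorphism. In that case
$\cC^\bullet_L[n]$ is perverse if and only if $H^p(K)=0$ for
$1\le p\le n-2$.
\end{thm}

\begin{proof}
Away from $x$ the complex $\cC^\bullet_L$ resolves the constant sheaf. Hence
we have an exact sequence
\begin{equation}\label{les}
\cH^{i-1}(\cC^\bullet_L)_x\xrightarrow{\ r_{i-1}\ }H^{i-1}(K)
\to H^i_x(\cC^\bullet_L)\to\cH^i(\cC^\bullet_L)_x
\xrightarrow{\ r_i\ }H^i(K).
\end{equation}
For the first assertion we must show that $r_p=0$ for $1\le p\le n-2$. The
argument is the one used by Namikawa \cite{N} for rational singularities.

Let $\pi\colon\widetilde L\to L$ be a projective resolution which is an
isomorphism away from $x$, and such that $E=\pi^{-1}(x)$ is a simple normal
crossing divisor with components $E_a$. We use two results on normal
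isolated singularities, valid for $1\le p\le n-2$. The first is due to van
Straten and Steenbrink \cite{vSS}:
\begin{equation}\label{extend}
\parbox{62ex}{Every holomorphic $p$-form on a punctured neighborhood of $x$
extends holomorphically across $E$.}
\end{equation}
The second is a consequence of the Grauert--Riemenschneider vanishing
theorem, see \cite{Ka}:
\begin{equation}\label{GR}
(R^p\pi_*\cO_{\widetilde L})_x\cong H^{p+1}_x(\cO_L).
\end{equation}
The right-hand side vanishes, since $L$ is Cohen--Macaulay.

Let $\alpha$ be a closed holomorphic $p$-form on a punctured neighborhood of
$x$. By \eqref{extend} we may regard it as a closed holomorphic form near
$E$. Its conjugate $\bar\alpha$ is a $\bar\partial$-closed $(0,p)$-form, and
by \eqref{GR} it is $\bar\partial$-exact on a smaller neighborhood of $E$.
On the compact K\"ahler manifold $E_a$ the form $\bar\alpha|_{E_a}$ is then
both harmonic and $\bar\partial$-exact. Thus $\alpha|_{E_a}=0$ for all $a$.

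The cohomology of $E$ is computed by the Mayer--Vietoris complex of smooth
forms on the intersections of its components. In this complex the class of
$\alpha$ is represented by the family $(\alpha|_{E_a})_a$. So the class of
$\alpha$ vanishes on $E$, hence on a small neighborhood of $E$, and hence on
$K$. This proves that $r_p=0$.

Suppose now that $L$ is the cone over a smooth projective variety $Y$ of
dimension $n-1$. By \eqref{les} it suffices to show that $r_p$ is injective
for $2\le p\le n-1$. We apply \eqref{average} to the scalar action of $S^1$
on small balls. It shows that every class in $\cH^p(\cC^\bullet_L)_x$ is
represented by a $\C^*$-invariant form $\alpha$ on $L\smallsetminus\{x\}$.

The contraction of $\alpha$ with the Euler vector field is the pull-back of
a holomorphic $(p-1)$-form on $Y$. Since $L$ is Cohen--Macaulay, we have
$H^q(Y,\cO_Y)=0$ for $1\le q\le n-2$. By Hodge symmetry $Y$ carries no
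non-zero holomorphic $(p-1)$-form. So the contraction vanishes, and $\alpha$
is the pull-back of a holomorphic $p$-form $\beta$ on $Y$.

If $r_p(\alpha)=0$, the Gysin sequence of $K\to Y$ shows that the class of
$\beta$ lies in $c_1(\cO_Y(1))\cup H^{p-2}(Y)$. A class in this subspace has
no component of type $(p,0)$, so $\beta=0$. Thus $r_p$ is injective. The
last assertion follows from Propositions~\ref{slices} and~\ref{depth}.
\end{proof}

By the Gysin sequence and the hard Lefschetz theorem, $H^p(K)$ is the
primitive cohomology of $Y$ in degrees $p\le n-1$. So the cone has a
perverse Lagrangian de Rham complex exactly when $Y$ has the Betti numbers
of a projective space below the middle degree.

\begin{proof}[Proof of Theorem~\ref{main} (iii)]
Let $\varepsilon$ be a symplectic form on $\C^2$ and let $q$ be a
non-degenerate symmetric bilinear form on $\C^n$. We equip
$\C^2\otimes\C^n$ with the symplectic form $\varepsilon\otimes q$ and put
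\[
L=\{a\otimes b\mid q(b,b)=0\}.
\]
This is the cone over $Y=\bP^1\times Q^{n-2}$, where $Q^{n-2}$ is a smooth
quadric, and it has dimension $n$. Its tangent vectors at $a\otimes b\neq0$
have the form $a'\otimes b+a\otimes b'$ with $q(b,b')=0$. Any two of them
are orthogonal, so $L$ is Lagrangian.

The variety $Y$ is a flag variety, embedded by a complete linear system.
The cone over such a variety is Cohen--Macaulay \cite{Ra}. For $n=4$ we have
$Y=\bP^1\times\bP^1\times\bP^1$ with canonical bundle $\cO_Y(-2)$, so $L$ is
Gorenstein. Finally $b_2(Y)\ge2$, so $H^2(K)\neq0$. For $n\ge4$,
Theorem~\ref{isolated} gives $H^3_0(\cC^\bullet_L)\ne0$.
\end{proof}

These varieties $Y$ belong to the classical list of homogeneous Legendrian
varieties, see \cite{LM}, and Theorem~\ref{isolated} applies to the other
members of the list as well. The cone over the Grassmannian
$\mathrm{Gr}(3,6)$ in $\bigwedge^3\C^6$ has $n=10$, and its coordinate ring
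is Gorenstein and factorial. Since $b_4(\mathrm{Gr}(3,6))=2$, it has
$H^5_0(\cC^\bullet_L)\ne0$. The cone over the Lagrangian Grassmannian
$\mathrm{LG}(3,6)$ in $\C^{14}$ has $n=7$. Here the odd Betti numbers vanish
and $b_2=b_4=1$, so $\cC^\bullet_L[7]$ is perverse, although this cone is
not a complete intersection.

\section{Open problems}

We close with two cases which our examples leave undecided.

In Theorem~\ref{isolated} the scalar action is used only to prove that the
maps $r_p$ are injective. This leads to:

\begin{question}
Let $(L,x)$ be an isolated Cohen--Macaulay Lagrangian singularity whose link
has no cohomology in degrees $1,\dots,n-2$. Is $\cC^\bullet_L[n]$ perverse?
\end{question}

In the Gorenstein counterexamples of the previous section the constant sheaf
already fails to be perverse. The examples of Theorem~\ref{main} (ii) have a
perverse constant sheaf, but they are not Gorenstein.

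\begin{question}
Suppose that $L$ is Gorenstein, that it satisfies {\rm(P)}, and that
$\C_L[n]$ is perverse. Is $\cC^\bullet_L[n]$ perverse?
\end{question}

\end{document}
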